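\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\begin{center}
{\Large \bf Optimal bounds on the current conservation error\\
\vspace{0.2in}
in two-dimensional AC-transport}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

When the admittance of a two-dimensional conductor is computed from energy
derivatives of the scattering matrix, current conservation requires a
correction due to evanescent modes. This correction depends on the sample
and can diverge at the subband edges. We determine which corrections can
occur in conductors of arbitrary shape and potential, with any number of
probes and channels. Up to weak limits, one operator inequality per closed
channel is necessary and sufficient. This gives the exact worst case of
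every energy average taken away from the edges. Over a window extending from
$\epsilon_2$ to $\epsilon_1$ below an edge, the optimal constant is within
$1/4$ of $1+(4\pi)^{-1}\ln(\epsilon_2/\epsilon_1)$ states per channel. At
finite temperature the divergent terms on the two sides of an edge
compensate. Apart from bound states and edge resonances, the total
correction is then $-1/4$ of a state per channel, with a remainder that is
bounded independently of the sample.

\bigskip

{PACS number: 72.10.Bg, 73.23.Ad, 03.65.Nk}

\newpage
\section{Introduction}

The response of a coherent conductor to a slowly oscillating voltage is
governed by the charge that it stores. In the theory of B\"uttiker, Pr\^etre
and Thomas\cite{but1,but2}, the admittance between probes $\alpha$ and
$\beta$ is $G_{\alpha\beta}(0)-i\omega E_{\alpha\beta}+O(\omega^2)$. The
emittance $E_{\alpha\beta}=dN_{\alpha\beta}/dE-D_{\alpha\beta}$ is the
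difference between the global partial density of states (GPDOS) and a
screening term. Current is conserved because
\begin{equation}
\frac{dN_\beta}{dE}\equiv\sum_\alpha\frac{dN_{\alpha\beta}}{dE}
=\sum_\alpha D_{\alpha\beta}=\frac{\tau_{d,\beta}}{2\pi\hbar}\ ,
\label{cons}
\end{equation}
where $\tau_{d,\beta}$ is the dwell time summed over the incoming channels of
probe $\beta$. It is common to replace the GPDOS by
\begin{equation}
\frac{d\bar N_{\alpha\beta}}{dE}=\frac1{4\pi i}\Tr\left(
s_{\alpha\beta}^\dagger\frac{ds_{\alpha\beta}}{dE}
-\frac{ds_{\alpha\beta}^\dagger}{dE}s_{\alpha\beta}\right),
\label{approx}
\end{equation}
which involves only the scattering matrix\cite{gas1,texier}. For a finite
scattering volume Eq.~(\ref{cons}) then fails by the amount
$\Delta_\beta=dN_\beta/dE-\sum_\alpha d\bar N_{\alpha\beta}/dE$. In one
dimension $\Delta_\beta=\im s_{\beta\beta}/4\pi E$\cite{smith,gas2}.
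Unitarity therefore gives $|\Delta_\beta|\le1/4\pi E$, an error bound valid
for every sample.

Wang, Zheng and Guo\cite{wzg} computed $\Delta_\beta$ for a
$\delta$-impurity in a two-dimensional wire with one open subband. They
found a second term, built from evanescent amplitudes, which diverges at the
next subband edge and which in their view has to be worked out anew for each
sample. They later studied its decay with the size of the volume
numerically\cite{zwg}, and showed that it can be avoided by differentiating
with respect to the potential instead of the energy\cite{local}. A general
identity containing such a term was obtained for electromagnetic waveguides
by Mao, Patel and Michielssen\cite{mao}. These works express the error
through the evanescent amplitudes but do not limit its size, since unitarity
does not bound those amplitudes.

To our knowledge no two-dimensional counterpart of the bound $1/4\pi E$ has
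been given. No such bound can hold at a single energy, but we show that one
holds for energy averages, and we find the best one. More generally, we
characterize all the energy profiles that the evanescent term can
approximate. We also show that the thermal average of the total correction
has a universal form.

Section 2 sets up the model and derives the bounds. Section 3 constructs
conductors which approach them, and so completes the characterization.
Section 4 is a summary.

\section{Model and results}

We take $\hbar=1$ and $m=1/2$. A conductor is a connected planar region with
hard Lipschitz walls, made of a bounded junction and finitely many straight
leads. The Hamiltonian is $H=(-i\nabla-{\bf A})^2+V$, where ${\bf A}$ and
$V$ are bounded, vanish in the leads, and are otherwise arbitrary. In each
lead $x\ge0$ is the distance from the junction. The scattering volume
$\Omega$ consists of the junction and the part $x<\ell$ of every lead, with
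$\ell>0$. When we compare conductors, we keep $\ell$ and the widths of the
leads fixed.

A channel index $n$ specifies a lead and a transverse mode $\chi_n(y)$, with
subband edge $E_n$ and momentum $k_n=\sqrt{E-E_n}$. For a closed channel
$k_n=i\kappa_n$. The state incident in an open channel $m$, normalized to
$\delta(E-E')$, has in the leads the form
\begin{equation}
\psi_m=\sum_n\frac{\chi_n(y)}{\sqrt{4\pi|k_n|}}
\left(\delta_{nm}e^{-ik_n(x-\ell)}+s_{nm}e^{ik_n(x-\ell)}\right).
\label{psi}
\end{equation}
We write $s$ for the unitary block in which $n$ is also open.

We shall need the analytic structure of the Green function. Let $g_{nm}(z)$
be the $\chi_n$ component at $x=0$ of $(H-z)^{-1}\delta(x)\chi_m$.
Eliminating the leads leaves on the junction the quadratic form
\begin{equation}
\int\left(|(\nabla-i{\bf A})\psi|^2+(V-z)|\psi|^2\right)
-i\sum_nk_n\,|\langle\chi_n|\psi\rangle_{x=0}|^2\ .
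\label{form}
\end{equation}
It is coercive up to a compact term and invertible for $\im z>0$. By the
analytic Fredholm theorem its inverse is meromorphic in $z$ near a real
energy which is not an edge, and meromorphic in $k_n$ near the edge $E_n$.
Hence the bound state energies $E_b$ do not accumulate, and there is no
singular continuous spectrum. Away from the edges, the residue at $E_b$ is
given by the bound states, which have no open components, so $\psi_m$ is
regular there. The imaginary part of (\ref{form}), applied to the adjoint
problem, gives
\begin{equation}
\im g_{nn}\ge\sum_m\re k_m\,|g_{nm}|^2\ ,
\label{optical}
\end{equation}
with equality at real energies other than the poles.

We begin with the general form of the correction. Put
${\cal N}_{m'm}=\int_\Omega\psi_{m'}^*\psi_m$, and let $P_\beta$ project on
the open channels of probe $\beta$, so that
$dN_\beta/dE=\Tr P_\beta{\cal N}$. With a dot for $d/dE$ we have
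$(H-E)\dot\psi_m=\psi_m$, and Green's theorem gives
\[
{\cal N}_{m'm}=\sum_{\rm leads}\int dy\,
\left(\partial_x\psi_{m'}^*\,\dot\psi_m
-\psi_{m'}^*\,\partial_x\dot\psi_m\right)_{x=\ell}\ .
\]
Inserting (\ref{psi}), with $\dot k_n=1/2k_n$, we obtain
\begin{equation}
{\cal N}=\frac{s^\dagger\dot s}{2\pi i}
+\frac{k^{-2}s-s^\dagger k^{-2}}{8\pi i}-Y\ ,\qquad
Y_{m'm}=\sum_{n\ {\rm closed}}\frac{s_{nm'}^*s_{nm}}{8\pi\kappa_n^2}\ ,
\label{ident}
\end{equation}
where $k$ is the diagonal matrix of open momenta. The argument is
Smith's\cite{smith}, and Eq.~(\ref{ident}) is the Schr\"odinger counterpart
of Eq.~(32) of Ref.~\cite{mao}. It gives
\begin{equation}
\Delta_\beta=\sum_{m\in\beta,\ {\rm open}}\frac{\im s_{mm}}{4\pi k_m^2}
-\Tr P_\beta Y\ .
\label{delta}
\end{equation}
For the impurity of Ref.~\cite{wzg} one has
$|s_{n1}|^2=(\kappa_n/k_1)|b_n|^2e^{-\kappa_nL}$ in both leads, with
$L=2\ell$, and Eq.~(\ref{delta}) becomes the main formula of that paper.

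The quantity to be bounded is
\begin{equation}
\rho=\Tr Y=\sum_{n\ {\rm closed}}\rho_n\ ,\qquad
\rho_n=\sum_{m\ {\rm open}}\frac{|s_{nm}|^2}{8\pi\kappa_n^2}
\equiv e^{-2\kappa_n\ell}\sigma_n\ .
\label{rho}
\end{equation}
Here $\sigma_n(E)$ does not depend on $\ell$. Since $Y\ge0$, $\rho$ bounds
the evanescent term of every $\Delta_\beta$. It does the same for each
emittance element. Indeed the exact GPDOS is (\ref{approx}) with $d/dE$
replaced by $-d/dU$, where $U$ is a uniform potential in
$\Omega$\cite{gas1,local}. Green's theorem at fixed $k_n$ gives
$ds/dU=-2\pi is{\cal N}$, so that
$dN_{\alpha\beta}/dE=\re\Tr(P_\beta s^\dagger P_\alpha s{\cal N})$. The first
term of (\ref{ident}) reproduces (\ref{approx}), and the contribution of $Y$
is at most $\rho$ in magnitude.

Let $e_\kappa(x)=\sqrt{2\kappa}\,e^{-\kappa x}$, a unit vector of
$L^2(0,\infty)$, and consider a wave packet $F=\varphi(x)\chi_n(y)$ in one
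lead. Below $E_n$, the $\chi_n$ component of every eigenfunction is a
multiple of $e_{\kappa_n}$. By (\ref{psi}), the energy distribution of $F$
for $E<E_n$ is therefore
\begin{equation}
|\langle e_{\kappa_n}|\varphi\rangle|^2
\Big[\sigma_n(E)+\sum_bt_{bn}\,\delta(E-E_b)\Big]\ ,
\label{spec}
\end{equation}
where $t_{bn}$ is the probability of finding the bound state $b$ in channel
$n$. Its integral cannot exceed $\|\varphi\|^2$. Hence the measure
$d\mu=\sigma_ndE$ satisfies
\begin{equation}
\int|e_{\kappa_n(E)}\rangle\langle e_{\kappa_n(E)}|\,d\mu(E)\le1
\qquad\mbox{on }L^2(0,\infty)\ .
\label{adm}
\end{equation}
We call a positive measure obeying (\ref{adm}) {\it admissible}. The left
side is a positive Hankel operator\cite{widom}, of a kind familiar from
one-dimensional inverse scattering\cite{rybkin}.

Let $J$ be a finite union of compact intervals which lies above the lowest
edge and contains no edge, and let $J_n$ be the part of $J$ below $E_n$. Our
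central result is that (\ref{adm}) is the only restriction on the evanescent
correction.

\medskip
\noindent{\it Let a measure $\mu_n$ on $J_n$ be given for each of finitely
many channels. There is a sequence of conductors for which
$\sigma_ndE\to\mu_n$ weakly on $J_n$, in all these channels at once, if and
only if every $\mu_n$ is admissible.}
\medskip

\noindent Necessity has just been shown, because (\ref{adm}) survives weak
limits. Sufficiency is proved in Section 3.

We now deduce the worst case of $\int_Jw\rho\,dE$ for a continuous weight
$w\ge0$. Fix a channel, drop its index from $\kappa$, and put
$W=we^{-2\kappa\ell}$. Define
\[
K(E,E')=\langle e_\kappa|e_{\kappa'}\rangle
=\frac{2\sqrt{\kappa\kappa'}}{\kappa+\kappa'}\ ,\qquad
K\nu(E)=\int K(E,E')\,d\nu(E')\ ,
\]
together with $I(\nu)=\int K\nu\,d\nu=\|\int e_\kappa d\nu\|^2$ and
\begin{equation}
C_n[W]=\max_{\nu\ge0}\left\{2\int_{J_n}\sqrt W\,d\nu-I(\nu)\right\}.
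\label{cap}
\end{equation}
The maximum over measures on $J_n$ exists by weak compactness, since $K$ is
continuous and has a positive minimum there.

Admissibility says that the map $f\mapsto\int fe_\kappa d\mu$ is a
contraction from $L^2(\mu)$ to $L^2(0,\infty)$. Equivalently, the kernel $K$
has norm at most one on $L^2(\mu)$. Taking $f=\sqrt W$ and
$d\nu=\sqrt W d\mu$, we get $I(\nu)\le\int Wd\mu$. Thus
\[
\int W\,d\mu\le2\int\sqrt W\,d\nu-I(\nu)\le C_n[W]\ .
\]
Conversely, let $\nu$ be a maximizer in (\ref{cap}). Adding a small point
mass shows that $K\nu\ge\sqrt W$ on $J_n$, and rescaling $\nu$ then shows
that equality holds on its support. In particular $W>0$ there, and we may put
$d\mu=d\nu/\sqrt W$. The positive function $\sqrt W$ is an eigenfunction of
$K$ on $L^2(\mu)$ with eigenvalue one, so $\mu$ is admissible by the Schur
test. For this measure $\int Wd\mu=I(\nu)=C_n[W]$. Any finite number of
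channels can be optimized together, and the others contribute nonnegative
amounts. We arrive at
\begin{equation}
\boxed{\ \sup_{\rm conductors}\int_Jw(E)\rho(E)\,dE
=\sum_nC_n\!\left[w\,e^{-2\kappa_n\ell}\right]\ }
\label{main}
\end{equation}
and at the same equality for each $\rho_n$ separately. The series converges
exponentially, because $C_n[W]\le\max W/\min K$ and $\min K\to1$ for high
subbands.

To evaluate the constants we use two estimates. Any $\nu\ge0$ gives a lower
bound in (\ref{cap}). If moreover $K\nu\ge\sqrt W$ on $J_n$, then
$C_n[W]\le I(\nu)$, since $2\int K\nu\,d\nu'-I(\nu')\le I(\nu)$ for every
$\nu'$.

Consider the window $J=[E_n-\epsilon_2,E_n-\epsilon_1]$ and $W=1$. In the
variable $u=\ln(\kappa/\sqrt{\epsilon_1})$ the kernel is
$\sech[(u-u')/2]$ and the window is $[0,\Lambda]$, where
$\Lambda=\frac12\ln R$ and $R=\epsilon_2/\epsilon_1$. So the constant is a
function $C(R)$ of the ratio alone, and
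\begin{equation}
e^{-2\ell\sqrt{\epsilon_2}}\,C(R)\le\sup_{\rm conductors}\int_J\rho_n\,dE
\le e^{-2\ell\sqrt{\epsilon_1}}\,C(R)\ .
\label{window}
\end{equation}

First take $\nu=(\delta_0+\delta_\Lambda)/[1+\sech(\Lambda/2)]$, for which
$K\nu=1$ at both ends. With $c=\cosh(\Lambda/4)$ and
$v=\cosh[(2u-\Lambda)/4]\in[1,c]$, $K\nu$ is proportional to
$v/(v^2+c^2-1)$. This has no interior minimum, so $K\nu\ge1$ throughout if
it holds at $v=1$, that is, if $(c-1)(c^2-c-1)\le0$. The two estimates then
coincide. The condition $c\le(1+\sqrt5)/2$ covers $R\le4866$, and we find
\begin{equation}
C(R)=1+\left(\frac{R^{1/4}-1}{R^{1/4}+1}\right)^2\ ,\qquad 1<R\le4866\ .
\label{exact}
\end{equation}

For general $R$ take $d\nu=du/2\pi+(\delta_0+\delta_\Lambda)/2$, of mass
$|\nu|=1+\Lambda/2\pi$. Then $K\nu=1+b(u)+b(\Lambda-u)$, where
\[
b(u)=\frac12\sech\frac u2-\frac1\pi\arcsin\Big(\sech\frac u2\Big)\ge0\ ,
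\qquad b(0)=0\ .
\]
The two estimates give
$\big|C-|\nu|\big|\le I(\nu)-|\nu|=b(\Lambda)+\pi^{-1}\int_0^\Lambda b\,du$.
The maximum of $b$ occurs at $\tanh(u/2)=2/\pi$ and is less than $0.106$.
Also $\pi^{-1}\int_0^\infty b\,du=1/2-4G/\pi^2<0.129$, where $G$ is
Catalan's constant. Hence for all $R$
\begin{equation}
\left|C(R)-1-\frac{\ln R}{4\pi}\right|<\frac14\ .
\label{log}
\end{equation}

Since $C(R)\to1$ as $R\to1$, an arbitrarily narrow window can hold a finite
error, and no pointwise bound on $\rho$ exists. Now let $\epsilon_1\to0$ at
fixed $\epsilon_2$ and $\ell$. The trial measure $du/2\pi$ has $K\nu\le1$
and gives
$C_n[e^{-2\kappa\ell}]\ge\int(2e^{-\kappa\ell}-1)\,du/2\pi
=\Lambda/2\pi-O(1)$. The higher subbands contribute $O(1)$. If $d$ channels
share the edge, it follows that
\begin{equation}
\sup_{\rm conductors}\int_J\rho\,dE
=\frac{d}{4\pi}\ln\frac{\epsilon_2}{\epsilon_1}+O(1)\ .
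\label{asym}
\end{equation}
The first term of (\ref{delta}) stays bounded in this limit, so (\ref{asym})
is also the worst case of the whole error $|\int_J\sum_\beta\Delta_\beta\,dE|$.
The logarithm is the integral of $1/4\pi|E-E_n|$ per channel. Thus the
one-dimensional bound, which holds pointwise for an open channel, holds on
average for a closed one with the same constant, and the constant cannot be
lowered.

Finally we turn to a temperature $T>0$, where the weight is
$w(E)=\{2T[1+\cosh((E-E_F)/T)]\}^{-1}$. By (\ref{asym}) the thermal average
of $\rho$ is unbounded over conductors, for every $\ell$. The sum of the two
terms in (\ref{delta}) behaves much better. Define
\[
r_n(z)=-\left[1+2ik_ng_{nn}(z)\right]e^{2ik_n\ell}\ .
\]
In the junction, $\psi_m$ is the solution with source $\delta(x)\chi_m$
multiplied by $-2ik_me^{ik_m\ell}/\sqrt{4\pi k_m}$. Above $E_n$ this gives
$r_n=s_{nn}$. Below $E_n$, together with (\ref{optical}), it gives
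\begin{equation}
\im r_n=2\kappa_ne^{-2\kappa_n\ell}\sum_{m\ {\rm open}}k_m|g_{nm}|^2
=4\pi\kappa_n^2\rho_n\ .
\label{imr}
\end{equation}
Open and closed channels therefore contribute in the same form,
\[
\sum_\beta\Delta_\beta=\sum_n\Delta^{(n)}\ ,\qquad
\Delta^{(n)}=\frac{\im r_n}{4\pi(E-E_n)}\ .
\]

The function $r_n$ is meromorphic in $k_n$ and $|r_n|\le1$ for $k_n>0$, so it
is regular at $k_n=0$. The middle expression in (\ref{imr}) either vanishes
or behaves as an odd power of $\kappa_n$. Being bounded, it is
$O(\kappa_n)$. Hence $r_n(E_n)$ is real and lies in $[-1,1]$. It equals $-1$
unless $g_{nn}$ has a pole at $k_n=0$, which we call an edge resonance. It
also follows that in any {\it fixed} conductor $\Delta^{(n)}$ diverges at
$E_n$ at most as $|E-E_n|^{-1/2}$, the behavior found in Ref.~\cite{wzg}.
Eq.~(\ref{asym}) shows that this rate is not uniform over conductors, even
on average.

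Now integrate $w(z)r_n(z)/4\pi(z-E_n)$ just above the real axis and take the
imaginary part. Besides $\int w\Delta^{(n)}dE$, the indentation at $E_n$
contributes $-w(E_n)r_n(E_n)/4$. By Stieltjes inversion for $g_{nn}$, each
bound state below $E_n$ contributes $-w(E_b)t_{bn}e^{-2\kappa_n\ell}$. We
may move the contour to $\im z=\pi T/2$, since $w$ is analytic in the strip
and decays exponentially at its ends. On the new line $|w(z)|\le2w(\re z)$.
Eq.~(\ref{optical}) gives $|g_{nn}|\le1/\re k_n$, and so
\[
\frac{|r_n|}{|k_n|^2}\le\frac{3\,e^{-2\ell\im k_n}}{|k_n|\re k_n}
\le\frac{6\,e^{-2\ell\im k_n}}{\im z}\ .
\]
We conclude that
\begin{equation}
\int w\,\Delta^{(n)}dE=\frac14\,w(E_n)\,r_n(E_n)
+\sum_{E_b<E_n}w(E_b)\,t_{bn}\,e^{-2\kappa_n(E_b)\ell}+{\cal R}_n\ ,
\label{thermal}
\end{equation}
\begin{equation}
|{\cal R}_n|\le\frac6{\pi^2T}\int w(E)
\exp\left[-2\ell\,\im\sqrt{E-E_n+i\pi T/2}\,\right]dE\ .
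\label{rem}
\end{equation}
The right side of (\ref{rem}) contains nothing about the junction. Its sum
over $n$ decays faster than any power of $1/\ell$, as one sees from
$e^{-x}\le p!\,x^{-p}$. In the absence of edge resonances, and apart from the
charge that bound states keep outside $\Omega$, the total thermal correction
is therefore $-\frac14\sum_nw(E_n)$ up to this remainder. In particular it
does not vanish for a large volume. Threshold terms of this type are known
from Levinson's theorem and related trace formulas\cite{sassoli,cz}. What
(\ref{rem}) adds is an explicit error at finite $\ell$, valid for all
conductors.

\section{Test of optimality}

We now prove the sufficiency of (\ref{adm}), using conductors with
${\bf A}=0$. We first find an energy dependent boundary condition which
produces a prescribed measure in one channel. We then impose such conditions
in several channels at once by ending each lead in a layered horn. In the
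last step we turn bound states into resonances. We denote by ${\cal H}$ the
class of real rational functions with $\im M\le0$ for $\im z>0$, namely
\begin{equation}
M(z)=\gamma-\gamma'z+\sum_i\frac{a_i}{z-p_i}\ ,\qquad
\gamma'\ge0,\quad a_i>0,\quad \gamma,p_i\ \mbox{real}.
\label{class}
\end{equation}

{\it The boundary condition.} Fix a channel and measure energies from its
edge. Since $e_\kappa$ is norm continuous in $\kappa$, we can discretize an
admissible measure and reduce it slightly so that (\ref{adm}) becomes
strict. It is thus enough to treat masses $t_1,\dots,t_p>0$ at distinct
interior points $z_j=-q_j^2$ of $J_n$. The strict inequality says that the
matrix
\[
L_{ij}=\frac{\delta_{ij}}{2q_jt_j}-\frac1{q_i+q_j}
\]
is positive definite. This is the positivity condition in Loewner's
interpolation problem\cite{loewner}, which we solve directly.

Put $B_{ij}=z_jL_{ij}-q_j$. This matrix is symmetric, because its
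off-diagonal elements are $-q_iq_j/(q_i+q_j)$. The determinant of $B-z_jL$ is
a polynomial in the variables $1/2q_it_i$ with $i\ne j$, and their product
has coefficient $-q_j\prod_{i\ne j}(z_i-z_j)\ne0$. After a small change of
the masses we may therefore assume that every $B-z_jL$ is invertible. With
${\bf 1}=(1,\dots,1)^T$, define
\[
\frac1{M(z)}={\bf 1}^T(B-zL)^{-1}{\bf 1}\ .
\]
Diagonalizing $L^{-1/2}BL^{-1/2}$ shows that $M\in{\cal H}$ and that $M$ has
at most $p-1$ finite poles. The $j$-th column of $B-z_jL$ is $-q_j{\bf 1}$,
which gives $M(z_j)=-q_j$ and $M'(z_j)=-L_{jj}$.

The half-line with boundary condition $u'(0)=M(z)u(0)$ has the Green
function
\begin{equation}
\frac{e^{-\kappa|x-x'|}-e^{-\kappa(x+x')}}{2\kappa}
+\frac{e^{-\kappa(x+x')}}{\kappa+M(z)}\ ,\qquad\kappa=\sqrt{-z}\ .
\label{green}
\end{equation}
On the negative axis $\kappa+M$ decreases strictly between poles, so it has
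at most $p$ zeros. These are the $z_j$, where its derivative is
$-1/2q_j-L_{jj}=-1/2q_jt_j$. Below the edge, the energy distribution of
$\varphi$ defined by (\ref{green}) is therefore
$\sum_jt_j|\langle e_{q_j}|\varphi\rangle|^2\delta(E-z_j)$, as required.
Restoring the origin of energy, we have a target $M_n\in{\cal H}$ for each of
the chosen channels.

{\it The horn.} For a lead of width $a$, let $\zeta=\xi+i\eta$ range over the
strip $|\eta|<a/2$. For small $\theta>0$ define a map $\Phi$, real on the
real axis, by
\[
\Phi'(\zeta)=\exp\left[-\theta\int_0^1
\ln\left(1+e^{-2\pi\zeta/a-\tau}\right)d\tau\right].
\]
Since $|\arg\Phi'|\le\pi\theta<\pi/2$, the map is one to one. For $\xi\ge0$,
$\Phi'$ is positive on the walls and tends to one at infinity, so the image
is a straight lead of width $a$. For $\xi<0$ the image is a slowly narrowing
horn. We translate it so that the image of the segment $\xi=0$ lies in
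$x\le0$ and touches $x=0$. The integral over $\tau$ smooths the logarithmic
singularities, and its real part is $\max(0,-2\pi\xi/a)+O(1)$ on the whole
strip. Thus
\[
|\Phi'|^2=h(\xi)\,[1+\delta h(\zeta)]\ ,\qquad
h(\xi)=e^{4\pi\theta\min(\xi,0)/a}\ ,\qquad\sup|\delta h|=O(\theta)\ .
\]

We close the horn by a wall near $\xi=-X$ and choose $V=v(\xi)/|\Phi'|^2$,
where $v$ is piecewise constant and vanishes for $\xi>0$. The equation
$(H-z)\psi=F$ becomes
\[
(H_0-z-z\,\delta h)\psi=(1+\delta h)F\ ,\qquad
H_0=h^{-1}\left(-\partial_\xi^2-\partial_\eta^2+v\right).
\]
The operator $H_0$ is self-adjoint with weight $h$, so
$\|(H_0-z)^{-1}\|\le1/\im z$. At fixed $z$, dropping $\delta h$ therefore
changes $\langle F|(H-z)^{-1}|F\rangle$ by $O(\theta)$, {\it uniformly in
$X$ and $v$}. We take $F=\varphi(x)\chi_n(y)$ with $\varphi\ge0$ nonzero,
continuous and compactly supported in $x>0$. As $\theta\to0$, $F\circ\Phi$
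tends to $\varphi(\xi)\chi_n(\eta)$ in norm. It remains to treat, at fixed
$\theta$, the separated equations
\[
u''=\left[E_n+v(\xi)-zh(\xi)\right]u\ .
\]
We must make $u'/u$ at $\xi=0$ close to $M_n(z)$, with one $v$ for all the
chosen channels of this lead.

{\it The layers.} For one channel, the density of Schr\"odinger Weyl
functions among Herglotz functions is a theorem of Hur\cite{hur}. We give a
direct construction which serves several channels together. We follow
$M=u'/u$ outward from the closing wall, where $M=\infty$. All limits are
limits of transfer matrices, uniform for finitely many $n$ and bounded $z$.
In a layer $v=-Q^2$ of thickness $l$, the vector $(\sqrt Q\,u,u'/\sqrt Q)$ is
rotated through the angle $Ql$, with an error $O(l/Q)$. The following
operations can then be approximated as closely as we wish, the first four in
an arbitrarily small thickness.
\begin{enumerate}
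\item $M\to M+\gamma$ for real $\gamma$. Use a thin layer with
$\int v\,d\xi=\gamma$.
\item $M\to cM$ for $c>0$. Use two quarter-wave layers with wave numbers $Q$
and $\sqrt c\,Q$. The error is $O(1/Q)$.
\item $M\to M+c(E_n-zh)$ for $c>0$, where $h$ has its local value. Multiply
by $l/c$, cross a free layer of thickness $l$, multiply by $c/l$, and let
$l\to0$.
\item $M\to-1/M$. Multiplying by $1/l$, crossing a free layer of thickness
$l\to0$ and multiplying by $l$ gives $M\to M/(1+M)$. Subtract one before and
after this operation.
\item Transport of $M$ without change over any distance $l$. Multiply by $Q$,
cross a layer with $Ql$ a multiple of $2\pi$, divide by $Q$, and let
$Q\to\infty$.
\end{enumerate}

Near $\xi=-X$, operation 3 subtracts a positive multiple of
$\lambda_n=z-E_n/h_0$, where $h_0=h(-X)$. Every ${\cal M}\in{\cal H}$ is a
finite continued fraction built from operations 1, 3 and 4. To see this,
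remove the linear part of (\ref{class}) and take the negative reciprocal.
Unless the remainder was zero, this leaves a function in ${\cal H}$ with one
finite pole fewer. After operation 5, we can therefore make $u'/u$ at
$\xi=0$ approximate ${\cal M}(z-E_n/h_0)$, for any single
${\cal M}\in{\cal H}$.

In the upper half plane, each target $M_n$ is a locally uniform limit of
functions $\tilde M_n\in{\cal H}$ which vanish at infinity. Indeed, as
$P\to\infty$,
\[
\frac{|\gamma|P}{z+P\,{\rm sgn}\,\gamma}\to\gamma\ ,\qquad
\frac{\gamma'P^2}2\left(\frac1{z-P}+\frac1{z+P}\right)\to-\gamma'z\ .
\]
Choose ${\cal M}(\lambda)=\sum_m\tilde M_m(\lambda+E_m/h_0)$, summed over the
chosen channels of the lead. Then
\[
{\cal M}(z-E_n/h_0)=\tilde M_n(z)
+\sum_{m\ne n}\tilde M_m\left(z+\frac{E_m-E_n}{h_0}\right).
\]
The edges of one lead are distinct, and $h_0\to0$ as $X\to\infty$, so the
last sum tends to zero. This is the purpose of the horn: it moves the
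subbands so far apart that one stack of layers acts on them independently.

We provide every lead with such a horn and join the closed ends by a region
of constant potential $V_0$. As $V_0\to\infty$, the resolvent tends strongly
to that of the separate horns, by the monotone convergence theorem for
closed forms\cite{simon}. We choose in turn $\theta$, the $\tilde M_n$, $X$,
the layers and $V_0$. A diagonal sequence gives connected conductors for
which $\langle F|(H-z)^{-1}|F\rangle$ tends to the value given by
(\ref{green}), for all $\im z>0$ and all chosen channels. Convergence of
these Stieltjes transforms implies weak convergence of the energy
distributions. Since $\langle e_\kappa|\varphi\rangle>0$, and the limit has
no mass at the endpoints of $J_n$, the bracket in (\ref{spec}) tends weakly
on $J_n$ to the prescribed measure.

{\it Removal of bound states.} The bracket in (\ref{spec}) includes bound
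states, whereas $\sigma_n$ does not. Suppose that $H$ has $N>0$ bound states
in $J$, counted with multiplicity, and let $\phi_0$ be one of them, with
energy $E_0$. Let $\psi$ be a scattering state at $E_0$, made orthogonal to
the bound states at that energy by subtracting its components along them. By
unique continuation neither $\psi$ nor $\phi_0$ vanishes on an open set. So
there is a real bounded potential $V_1$ in the junction with
$\langle\psi|V_1|\phi_0\rangle\ne0$. We claim that $H+\varepsilon V_1$ has
fewer than $N$ bound states in $J$ for all small $\varepsilon\ne0$.

Otherwise it has $N$ orthonormal ones along a sequence $\varepsilon\to0$.
They are bounded in $H^1$, and they decay in the leads at a uniform
exponential rate because $J$ contains no edge. Along a subsequence they
converge, in $L^2$ and $L^1$, to a basis of the bound states of $H$ in $J$.
Consider a member $\phi_\varepsilon\to\phi$ whose energy $E_\varepsilon$
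tends to $E_0$. It obeys
\[
(H-E_0)\phi_\varepsilon=(E_\varepsilon-E_0-\varepsilon V_1)\phi_\varepsilon\ .
\]
Pairing with $\phi$ gives $E_\varepsilon-E_0=O(\varepsilon)$. Pairing with
$\psi$ gives
\[
\langle\psi|V_1|\phi_\varepsilon\rangle
=\frac{E_\varepsilon-E_0}{\varepsilon}\,
\langle\psi|\phi_\varepsilon\rangle\to0\ .
\]
These limits $\phi$ span the bound states at $E_0$, so
$\langle\psi|V_1|\phi_0\rangle=0$, a contradiction.

At most $N$ arbitrarily small perturbations thus remove all bound states from
$J$, and they change the resolvent as little as we please. For the resulting
conductors $\sigma_ndE\to\mu_n$ on $J_n$. This completes the proof of the
characterization and of Eq.~(\ref{main}).

\section{Summary}

We have characterized the evanescent correction to current conservation for
all two-dimensional conductors with ideal, field-free leads. Its possible
energy profiles, up to weak limits, are exactly those allowed by
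(\ref{adm}), independently in each closed channel. Eq.~(\ref{main}) gives
the resulting optimal bounds, and Eqs.~(\ref{window})--(\ref{log}) make them
explicit for an energy window. They allow the length of lead needed for a
given accuracy in the evanescent term to be chosen before anything is known
about the junction. At finite temperature the total correction takes the
form (\ref{thermal}), with an error that is uniform over all samples.

The upper bounds apply to each probe and to each emittance element, whereas
their optimality and the thermal formula concern the sum over probes. The
conductors which approach the bounds contain deep, thin potential layers, so
smaller constants may hold when the potential and the size of the junction
are restricted.

\end{document}
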